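\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Singularities of NSNPP with many species]{The electric potential controls the ionic singularities of the Navier-Stokes-Nernst-Planck-Poisson equation with many species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes-Nernst-Planck-Poisson equation in dimension three, with any number of ionic species and arbitrary valences and diffusivities. Near a point where the velocity is bounded, we prove that the densities are bounded if and only if the mean oscillation of the electric potential on small scales stays below a fixed threshold. Nothing is assumed on the size of the densities. If the potential is only bounded in BMO, then the density behaves in the mean like $|x|^{-2}$ at each such singular point, and these points form a set of box dimension less than one. This yields the endpoint regularity criterion $L^\infty_tL^{3/2}_x$ without smallness. Whether singular points exist remains open.
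\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbb R^3$ or the torus $\mathbb T^3$, and let $0<T<\infty$. For $N$ ionic species with diffusivities $D_i>0$ and valences $Z_i\in\mathbb R$, we study the system
\begin{equation}\label{B}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=-\rho\nabla\Psi,\\
\dv u=0,\\
\partial_tn_i+(u\cdot\nabla)n_i-D_i\Delta n_i=D_iZ_i\dv(n_i\nabla\Psi),\quad 1\le i\le N,\\
-\Delta\Psi=\rho:=\sum_iZ_in_i,
\end{cases}
\quad\text{in }\Omega\times(0,T).
\end{equation}
Here $u$ and $P$ are the velocity and pressure of the solvent, $n_i\ge0$ are the ion densities, $\rho$ is the charge density, and $\Psi$ is the electric potential in units of the thermal voltage. The total density is $n=\sum_in_i$.

For two species $n^\pm$ of valences $\pm1$, the inequality $\rho\,[(n^+)^k-(n^-)^k]\ge0$ bounds every $L^k$-norm of the densities, whatever the velocity. The electric force is then subcritical. Gong-Wang-Zhang \cite{GWZ} used this to extend the theorem of Caffarelli-Kohn-Nirenberg \cite{CKN} to the two-species system: they constructed suitable weak solutions whose singular set has zero one-dimensional parabolic Hausdorff measure. Constantin-Ignatova-Lee \cite{CIL} proved global regularity for two species, and for monovalent ions with equal diffusivities, when the flow is a Stokes flow or is assumed regular.

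Most electrolytes contain more than two species, with different diffusivities, and then the sign condition is lost. Global regularity is known in dimension two \cite{BFS,CI}. In dimension three there are global weak solutions, due to Bothe-Fischer-Pierre-Rolland \cite{BFPR} and Fischer-Saal \cite{FS}, and global solutions for densities small in $L^{3/2}$, see Abdo-Ghazale \cite{AG}. For large data, regularity is open even without the fluid \cite{CIL,Lee,AG}. The closest earlier result to ours is the criterion of \cite{CIL}: a strong solution can be continued as long as
\begin{equation}\label{CIL}
\int_0^T\big(\|\rho\|_{L^2}^4+\|u\|_{H^1}^4\big)\,dt<\infty .
\end{equation}

We show that the ions cannot form a singularity unless the potential itself becomes discontinuous, and we describe the singularities that a bounded potential would allow. The results hold for all weak solutions having the bounds given by the free energy.

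\begin{definition}
A distributional solution of \eqref{B} is a \emph{finite energy solution} if, on $\Omega'\times(0,T)$ for every $\Omega'\Subset\Omega$,
$$u,\ \sqrt{n_i}\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \Psi\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad Z_i\sqrt{n_i}\,\nabla\Psi\in L^2 .$$
\end{definition}

The ionic fluxes are then integrable. We always use the representative of $n_i(\cdot,t)$ that is weakly continuous, as a Radon measure, for $0<t\le T$. For $z_0=(x_0,t_0)\in\Omega\times(0,T]$, let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$.

\begin{definition}
The point $z_0$ is \emph{regular} if $n$ is bounded in $Q_r(z_0)$ for some $r>0$. Otherwise it is \emph{singular}.
\end{definition}

Let $(\Psi)_{x_0,r}(t)$ be the average of $\Psi(\cdot,t)$ over $B_r(x_0)$. We measure the mean oscillation of the potential by the scale invariant quantity
$$W(z_0,r)=r^{-\frac78}\big\|\Psi-(\Psi)_{x_0,r}\big\|_{L^4_tL^8_x(Q_r(z_0))}.$$
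Our main theorem is the following.

\begin{theorem}\label{main}
There is $\epsilon_0>0$, depending only on $N$, $D_i$ and $Z_i$, with the following property. Consider a finite energy solution of \eqref{B} whose velocity is bounded in $Q_{r_0}(z_0)$ for some $r_0>0$. Then $z_0$ is regular if and only if
\begin{equation}\label{small}
\limsup_{r\to0}W(z_0,r)<\epsilon_0 .
\end{equation}
In particular, $z_0$ is regular if $\Psi$ is continuous at $z_0$.
\end{theorem}

The next theorem has no smallness assumption. It applies, for example, to any bounded potential. Dimensions refer to the parabolic distance $\delta((x,t),(y,s))=\max\{|x-y|,|t-s|^{1/2}\}$.

\begin{theorem}\label{bmo}
Consider a finite energy solution of \eqref{B}, a ball $B\Subset\Omega$, and $0\le t_1<t_2\le T$. Suppose that $u$ is bounded in $B\times(t_1,t_2)$ and that $[\Psi(\cdot,t)]_{{\rm BMO}(B)}\le K$ for a.e.\ $t\in(t_1,t_2)$. Let $\Sigma$ be the set of singular points in $B\times(t_1,t_2]$. There are positive constants $c_K,C_K,\beta_K$, depending only on $K$, $N$, $D_i$ and $Z_i$, such that:
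\begin{enumerate}
\item[(i)] for every $(x_0,t_0)\in\Sigma$ and all sufficiently small $R$,
\begin{equation}\label{profile}
c_KR\le\int_{B_R(x_0)}n(x,t_0)\,dx\le C_KR;
\end{equation}
\item[(ii)] every subset of $\Sigma$ with closure in $B\times(t_1,t_2]$ has upper box dimension at most $1-\beta_K$.
\end{enumerate}
\end{theorem}

Part (ii) goes below the exponent $1$ of \cite{CKN}. Part (i) gives an analogue, for the ions, of the endpoint theorem of Escauriaza-Seregin-\v Sver\'ak \cite{ESS}.

\begin{corollary}\label{ess}
If a finite energy solution satisfies $u\in L^\infty(Q_{r_0}(z_0))$ and $n\in L^\infty_tL^{3/2}_x(Q_{r_0}(z_0))$, then $z_0$ is regular.
\end{corollary}

For smooth solutions we obtain continuation criteria with the velocity in a Serrin class,
\begin{equation}\label{serrin}
u\in L^p_tL^q_x,\qquad \frac2p+\frac3q=1,\quad 3<q\le\infty .
\end{equation}

\begin{theorem}\label{cont}
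Consider a smooth solution of \eqref{B} on $\mathbb T^3\times[0,T)$ that satisfies \eqref{serrin}. It extends smoothly beyond $T$ in each of the following cases.
\begin{enumerate}
\item[(i)] Condition \eqref{small} holds at every point $(x_0,T)$, where $\epsilon_0$ may now depend on $p$. This is the case if the functions $\Psi(\cdot,t)$, $t<T$, are equicontinuous.
\item[(ii)] $\sup_{t<T}[\Psi(\cdot,t)]_{\rm BMO}<\infty$ and $\liminf_{t\to T}\|n(\cdot,t)\|_{L^{3/2}}<\infty$. This is the case if $\sup_{t<T}\|n(\cdot,t)\|_{L^{3/2}}<\infty$.
\end{enumerate}
\end{theorem}

On the torus, (i) contains the criterion \eqref{CIL}. Indeed, \eqref{CIL} gives $u\in L^4_tL^6_x$ and $\Psi\in L^4_tC^{1/2}_x$, so that $W(z_0,r)\to0$. Theorems \ref{main} and \ref{bmo} do not use the momentum equation, so they also cover Stokes flow and the case $u=0$. If $-\Delta\Psi$ is replaced by $-\varepsilon\Delta\Psi$, the substitution $n_i\mapsto n_i/\varepsilon$ shows that $\epsilon_0$ does not depend on the Debye length.

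We do not settle global regularity for $N\ge3$. Theorem \ref{cont} reduces its ionic part to the continuity of one scalar function, and we have no a priori estimate of that continuity.

The difficulty is that \eqref{small} does not make $\nabla\Psi$ or $n$ small in any scale invariant norm, so \eqref{B}$_3$ is not a perturbation of the heat equation. The proof has three main steps.
\begin{enumerate}
\item We prove a local entropy estimate whose right side is \emph{linear} in the local mass, however large that mass is. The term $\rho^2$ in the entropy dissipation is familiar from \cite{BFPR,CIL}.
\item We use Kohlrausch's regulating function $m=\sum_in_i/D_i$. In its equation, the electric field enters only through the Maxwell stress. By the first step, this stress is at most of the order of the square root of the mass. An explicit barrier, valid for all diffusivities at once, then gives decay of the rescaled mass. The idea of gaining scaling from the sum of the equations comes from quadratic reaction-diffusion systems \cite{Kanel,CGV,Souplet,FMT}, where it is implemented by interpolation or H\"older estimates. We use a barrier because the Maxwell stress is controlled only in $L^1$.
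\item Once the rescaled mass is small, an iteration gives a subcritical Morrey bound, and Riesz potentials give boundedness, in the spirit of \cite{GWZ}. The dimension bound uses hole filling. For a conditional result of this kind on the Navier-Stokes equation, see \cite{CL}.
\end{enumerate}

Section 2 contains the entropy estimate, and Section 3 the decay estimate. Theorem \ref{main} is proved in Section 4, and the remaining results in Section 5.

\section{The local entropy estimate}

From now on we consider a finite energy solution that satisfies \eqref{serrin} in the cylinders under discussion. When $u$ is bounded we take $(p,q)=(2,\infty)$. The constants $c,C$ depend only on $N,D_i,Z_i,p$, unless stated otherwise, and subscripts show further dependence. Set
$$M(z_0,r)=r^{-3}\int_{Q_r(z_0)}n\,dxdt,\qquad U(z_0,r)=\|u\|_{L^p_tL^q_x(Q_r(z_0))}.$$
Since $p<\infty$, we have $U(z_0,r)\to0$ as $r\to0$. The system and the quantities $M,U,W$ are invariant under the scaling
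$$(u,P,n_i,\Psi)\mapsto(ru,\,r^2P,\,r^2n_i,\,\Psi)(x_0+rx,\,t_0+r^2t).$$
We therefore state most lemmas on $Q_1=Q_1(0,0)$, and omit the center. By weak continuity, a bound on the mass of an open ball that holds for almost all times holds for all times, including the top time of the cylinder.

Put $\widetilde\Psi=\Psi-(\Psi)_{0,1}$. For $\lambda>0$, let
$$h(s)=s\log\frac s\lambda-s+\lambda\ge0,\qquad \ell_i=\log\frac{n_i}\lambda,\qquad g_i=h(n_i)-\lambda .$$
Then $\nabla g_i=\ell_i\nabla n_i$. Such products are set to zero where $n_i=0$.

\begin{lemma}\label{identities}
Let $\phi$ be smooth on $\overline{Q_1}$ and vanish near $\partial B_1\times[-1,0]$. Let $m=\sum_in_i/D_i$ and $\mathsf T=\nabla\Psi\otimes\nabla\Psi-\frac12|\nabla\Psi|^2I_3$. Then, in distributions on $(-1,0)$,
\begin{equation}\label{mass}
\frac d{dt}\int m\phi=\int\sum_i\frac{n_i}{D_i}(\partial_t\phi+D_i\Delta\phi)+\int mu\cdot\nabla\phi-\int\mathsf T:\nabla^2\phi ,
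\end{equation}
and
\begin{equation}\label{entropy}
\begin{split}
&\frac d{dt}\int\phi\sum_i\frac{h(n_i)}{D_i}+\int\phi\Big(4\sum_i|\nabla\sqrt{n_i}|^2+\rho^2\Big)\\
&=\sum_i\int\Big[\frac{h(n_i)\partial_t\phi+g_iu\cdot\nabla\phi}{D_i}+(1+Z_i\widetilde\Psi)g_i\Delta\phi+Z_i\widetilde\Psi\ell_i\nabla n_i\cdot\nabla\phi\Big].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Dividing \eqref{B}$_3$ by $D_i$ and summing gives
$$\partial_tm+\dv(mu)=\Delta n+\dv(\rho\nabla\Psi).$$
Since $\Psi\in L^2_tH^2_x$, we have $\rho\nabla\Psi=-\dv\mathsf T$. This proves \eqref{mass}.

Write \eqref{B}$_3$ as $\partial_tn_i+\dv J_i=0$, where
$$J_i=\sqrt{n_i}\,j_i,\qquad j_i=\sqrt{n_i}\,u-2D_i\nabla\sqrt{n_i}-D_iZ_i\sqrt{n_i}\,\nabla\Psi .$$
By \eqref{serrin} and Sobolev's inequality, $j_i\in L^2$. We claim that
\begin{equation}\label{chain}
\partial_th(n_i)+\dv(\ell_iJ_i)=2\nabla\sqrt{n_i}\cdot j_i .
\end{equation}
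Denote space-time mollification by a superscript $\epsilon$. For $0<\tau<1$,
$$\partial_th(n_i^\epsilon+\tau)+\dv\Big(J_i^\epsilon\log\frac{n_i^\epsilon+\tau}\lambda\Big)=\frac{\nabla n_i^\epsilon\cdot J_i^\epsilon}{n_i^\epsilon+\tau}.$$
By Cauchy-Schwarz, $|J_i^\epsilon|^2\le n_i^\epsilon(|j_i|^2)^\epsilon$ and $|\nabla n_i^\epsilon|^2\le4n_i^\epsilon(|\nabla\sqrt{n_i}|^2)^\epsilon$. So the entropy, the flux and the right side are all dominated by
$$C_\lambda\big(1+n_i^{3/2}+|j_i|^2+|\nabla\sqrt{n_i}|^2\big)^\epsilon .$$
This converges in $L^1_{\rm loc}$, since $n_i\in L^{5/3}$. Letting $\epsilon\to0$ and then $\tau\to0$ proves \eqref{chain}.

Test \eqref{chain} with $\phi$. For a.e.\ $t$ we have $\sqrt{n_i}\in H^1$ and $\Psi\in H^2$, so we may integrate by parts in $x$. The terms containing $u$ add up to $\int g_iu\cdot\nabla\phi$. The diffusion terms are
$$D_i\int g_i\Delta\phi-4D_i\int\phi|\nabla\sqrt{n_i}|^2 .$$
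The electric terms are $D_iZ_i$ times
\begin{align*}
-\int n_i\ell_i\nabla\Psi\cdot\nabla\phi-\int\phi\nabla n_i\cdot\nabla\Psi
&=-\int g_i\nabla\Psi\cdot\nabla\phi-\int\phi n_i\rho\\
&=\int\widetilde\Psi(\ell_i\nabla n_i\cdot\nabla\phi+g_i\Delta\phi)-\int\phi n_i\rho .
\end{align*}
Dividing by $D_i$ and summing gives \eqref{entropy}.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $U(1)\le1$, $W(1)\le K$ and $M(1)>0$, and take $\lambda=M(1)$. Then
\begin{equation}\label{lin}
\begin{split}
&\esssup_{-\frac9{16}<t<0}\int_{B_{3/4}}\Big(n+\sum_ih(n_i)\Big)+\int_{Q_{3/4}}\Big(\sum_i|\nabla\sqrt{n_i}|^2+\rho^2\Big)\\
&\qquad+\|n\|_{L^{5/3}(Q_{3/4})}+\|n\|_{L^{p'}_tL^{q'}_x(Q_{3/4})}\le C_KM(1).
\end{split}
\end{equation}
\end{lemma}

The case $M(1)=0$ is trivial in all that follows.

\begin{proof}
For $\frac34\le s\le1$, define the finite quantity
$$X(s)=\frac1\lambda\Big\{\esssup_{-s^2<t<0}\int_{B_s}n+\int_{Q_s}\sum_i|\nabla\sqrt{n_i}|^2\Big\}.$$
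By Sobolev's inequality, the norms of $f=n/\lambda$ in $L^\infty_tL^1_x(Q_s)$ and $L^1_tL^3_x(Q_s)$ are at most $CX(s)$. Interpolating with $\|f\|_{L^1(Q_1)}=1$ gives
\begin{equation}\label{interp}
\|f\|_{L^a_tL^b_x(Q_s)}\le CX(s)^{\frac12(5-\frac2a-\frac3b)}\qquad\text{if }a,b\ge1\text{ and }\tfrac2a+\tfrac3b\ge3 .
\end{equation}

Let $\frac34\le s<s'\le1$. In \eqref{entropy} take $\phi=\eta^2$, where $\eta$ is a standard cutoff that equals $1$ on $Q_s$ and vanishes near the parabolic boundary of $Q_{s'}$. We have
$$|Z_i\widetilde\Psi\ell_i\nabla n_i\cdot\nabla\phi|\le2\eta^2|\nabla\sqrt{n_i}|^2+2Z_i^2\widetilde\Psi^2n_i\ell_i^2|\nabla\eta|^2$$
and
$$h(n_i)+|g_i|+n_i\ell_i^2\le C\lambda\big(1+f^{41/40}\big).$$
Hence
\begin{equation}\label{ent2}
\begin{split}
&\frac1\lambda\Big\{\esssup_{-s^2<t<0}\int_{B_s}\sum_ih(n_i)+\int_{Q_s}\Big(\sum_i|\nabla\sqrt{n_i}|^2+\rho^2\Big)\Big\}\\
&\le\frac C{(s'-s)^2}\int_{Q_{s'}}(1+|u|+\widetilde\Psi^2)\big(1+f^{41/40}\big)\le\frac{C_K}{(s'-s)^2}\big(1+X(s')\big)^{15/16}.
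\end{split}
\end{equation}
In the last step we used H\"older's inequality with $u\in L^p_tL^q_x$ and $\widetilde\Psi^2\in L^2_tL^4_x$, together with two consequences of \eqref{interp} on $Q_{s'}$:
$$\|f^{41/40}\|_{L^{p'}_tL^{q'}_x}\le CX(s')^{9/16},\qquad\|f^{41/40}\|_{L^2_tL^{4/3}_x}\le CX(s')^{15/16}.$$
Since $n_i\le h(n_i)+2\lambda$, Young's inequality yields
$$X(s)\le\tfrac12X(s')+C_K(s'-s)^{-32}.$$
The standard iteration over radii \cite[Chapter V, Lemma 3.1]{Gia} gives $X(\frac78)\le C_K$. Now \eqref{lin} follows from \eqref{interp} and from \eqref{ent2} with $s=\frac34$, $s'=\frac78$.
\end{proof}

Testing \eqref{B}$_4$ with $\widetilde\Psi$ times the square of a cutoff gives, for a.e.\ $t$,
\begin{equation}\label{cacc}
\int_{B_{1/2}}|\nabla\Psi|^2\le C\int_{B_{3/4}}\big(|\rho||\widetilde\Psi|+\widetilde\Psi^2\big).
\end{equation}
Under the assumptions of Lemma \ref{linear}, the Maxwell stress is therefore sublinear in the mass:
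\begin{equation}\label{stress}
\int_{Q_{1/2}}|\nabla\Psi|^2\le C_KM(1)^{1/2}W(1)+CW(1)^2 .
\end{equation}

\section{The $\epsilon$-regularity, part I: decay of the mass}

Let $a_1=\min_iD_i$, $a_2=2\max_iD_i$ and $\kappa=\frac12\sqrt{a_1/a_2}$. Let $\Gamma(x,\tau)=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$. We need one test function that serves all the species and is more singular than the Newtonian kernel.

\begin{lemma}\label{barrier}
For $s>0$, the function
$$\varphi(x,s)=s^{-\kappa/2}\int_{a_1s}^{a_2s}\Gamma(x,\tau)\,d\tau$$
is smooth and positive, and $\varphi(rx,r^2s)=r^{-1-\kappa}\varphi(x,s)$. It satisfies
$$\partial_s\varphi\ge D_i\Delta\varphi\qquad\text{for every }i.$$
Moreover, $\varphi$ and $\nabla\varphi$ are bounded on $\{|x|+s\ge c,\ s\le1\}$ for each $c>0$.
\end{lemma}

\begin{proof}
Only the differential inequality needs proof. Let $H=s^{\kappa/2}\varphi$. Since $\partial_\tau\Gamma=\Delta\Gamma$,
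$$\partial_sH-D_i\Delta H=(a_2-D_i)\Gamma(x,a_2s)+(D_i-a_1)\Gamma(x,a_1s)\ge\frac{a_2}2\Gamma(x,a_2s).$$
For $\tau\le a_2s$ we have $\Gamma(x,\tau)\le(a_2s/\tau)^{3/2}\Gamma(x,a_2s)$. So
$$H\le2a_2s\sqrt{a_2/a_1}\,\Gamma(x,a_2s).$$
Thus $\partial_sH-D_i\Delta H\ge\frac\kappa{2s}H$, which is the claim.
\end{proof}

\begin{lemma}\label{decay}
If $U(1)\le1$ and $W(1)\le K$, then
\begin{equation}\label{Wtheta}
W(\theta)\le C\theta^{1/2}W(1)+C_K\theta^{-7/8}M(1)^{3/4}\qquad\text{for }0<\theta\le\tfrac12 .
\end{equation}
There is $\theta_0\in(0,\frac14)$, independent of $K$, and there is $\delta_K\in(0,1]$, such that if also $U(1)\le\delta_K$, then
\begin{equation}\label{onestep}
M(\theta_0)\le\tfrac14M(1)+C_KW(1)^2,\qquad W(\theta_0)^2\le\tfrac14W(1)^2+C_KM(1)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_1$ be the Newtonian potential of $\rho\mathbf 1_{B_{3/4}}$. For a.e.\ $t$,
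$$\|\Psi_1\|_{L^8(B_1)}\le C\|\rho\|_{L^{4/3}(B_{3/4})}\le C\|\rho\|_{L^1(B_{3/4})}^{1/2}\|\rho\|_{L^2(B_{3/4})}^{1/2}.$$
By \eqref{lin}, $\|\Psi_1\|_{L^4_tL^8_x(Q_{3/4})}\le C_KM(1)^{3/4}$. The function $\Psi-\Psi_1$ is harmonic in $B_{3/4}$, so its gradient in $B_{1/2}$ is at most $C\|\widetilde\Psi-\Psi_1\|_{L^8(B_{3/4})}$. This proves \eqref{Wtheta}.

Let $\chi\ge0$ be a fixed cutoff that equals $1$ on $Q_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/2}$. For $0<\theta<\frac14$, use \eqref{mass} with
$$\phi(x,t)=\chi(x,t)\varphi(x,\theta^2-t).$$
By Lemma \ref{barrier}, $\partial_t\phi+D_i\Delta\phi\le C$ for every $i$, with $C$ independent of $\theta$. By homogeneity, $\phi\ge c\theta^{-1-\kappa}$ on $Q_\theta$. Hence, for $-\theta^2<t<0$,
$$c\,\theta^{-1-\kappa}\int_{B_\theta}n(x,t)\,dx\le CM(1)+C_\theta\int_{Q_{1/2}}\big(n|u|+|\nabla\Psi|^2\big).$$
Integrating in $t$ and using \eqref{lin} and \eqref{stress}, we find
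$$M(\theta)\le C\theta^\kappa M(1)+C_{\theta,K}\big[U(1)M(1)+M(1)^{1/2}W(1)+W(1)^2\big].$$
Choose $\theta_0$ so that $C\theta_0^\kappa\le\frac18$ here and $2C^2\theta_0\le\frac14$ in \eqref{Wtheta}. Then choose $\delta_K$ small. Young's inequality gives \eqref{onestep}.
\end{proof}

Define $\alpha_0\in(0,1)$ by $\theta_0^{\alpha_0}=\frac12$. Iterating the first inequality in \eqref{onestep} gives the following bound, in which $M(z_0,r_0)$ may be arbitrarily large.

\begin{corollary}\label{typeI}
Suppose that $U(z_0,r_0)\le\delta_K$ and $W(z_0,r)\le\omega\le K$ for all $0<r\le r_0$. Then
$$M(z_0,r)\le C(r/r_0)^{\alpha_0}M(z_0,r_0)+C_K\omega^2\qquad\text{for }0<r\le r_0 .$$
\end{corollary}

\section{The $\epsilon$-regularity, part II: boundedness}

We call $z_0$ \emph{subcritical} if there are $r_0>0$, $A>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{morrey}
\int_{B_r(x)}n(y,t)\,dy\le Ar^{1+\alpha}\qquad\text{for all }(x,t)\in Q_{r_0}(z_0),\ 0<r\le r_0 .
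\end{equation}

\begin{lemma}\label{onescale}
For every $K\ge1$ there is $\gamma_K>0$ with the following property. If, for one radius $r$,
$$U(z_0,r)\le\delta_1,\qquad W(z_0,r)\le K,\qquad M(z_0,r)\le\gamma_K,$$
then $z_0$ is subcritical.
\end{lemma}

\begin{proof}
Let $C_1$ be the constant in \eqref{onestep} for $K=1$, and set $Y=M+4C_1W^2$. There is $\epsilon_1>0$ such that $Y\le\epsilon_1$ implies $W\le1$ and $4C_1^2M^{1/2}\le\frac14$. So if $U(z,r)\le\delta_1$ and $Y(z,r)\le\epsilon_1$, then
\begin{equation}\label{Y}
Y(z,\theta_0r)\le\big(\tfrac14M+2C_1W^2+4C_1^2M^{3/2}\big)(z,r)\le\tfrac12Y(z,r).
\end{equation}

Now assume the hypotheses with $z_0=0$ and $r=1$. For $z\in Q_{\theta/2}$ we have $Q_{\theta/2}(z)\subset Q_\theta$, so \eqref{Wtheta} gives
$$Y(z,\theta/2)\le CY(0,\theta)\le C\theta^{-3}\gamma_K+C\theta K^2+C_{\theta,K}\gamma_K^{3/2}.$$
Choose first $\theta$ and then $\gamma_K$ so that this is at most $\epsilon_1$. By \eqref{Y}, $Y(z,r_k)\le2^{-k}\epsilon_1$ for $r_k=\theta_0^k\theta/2$. Lemma \ref{linear} then gives
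$$\int_{B_{3r_k/4}(x)}n(y,t)\,dy\le C2^{-k}r_k\qquad\text{for all }(x,t)\in Q_{\theta/2},\ k\ge0 .$$
This implies \eqref{morrey} with $\alpha=\alpha_0$.
\end{proof}

\begin{corollary}\label{sub}
There is $\epsilon_0\in(0,1)$ such that \eqref{small} implies that $z_0$ is subcritical.
\end{corollary}

\begin{proof}
Corollary \ref{typeI} with $K=1$ gives $\limsup_{r\to0}M(z_0,r)\le C\epsilon_0^2$. Choose $\epsilon_0$ with $C\epsilon_0^2<\gamma_1$ and apply Lemma \ref{onescale}.
\end{proof}

\begin{lemma}\label{bounded}
If $z_0$ is subcritical and $u$ is bounded in some $Q_r(z_0)$, then $z_0$ is regular.
\end{lemma}

\begin{proof}
In this proof the constants may depend on the solution. We may assume that $z_0=0$, that $u$ is bounded in $Q_1$, and that \eqref{morrey} holds with $r_0=1$ and $\alpha$ irrational.

Let $\Psi_1$ be the Newtonian potential of $\rho\mathbf 1_{B_1}$. Since
$$\int_{B_r(x)}|y-y'|^{-2}dy\le C\min\{r,\ r^3|x-y'|^{-2}\},$$
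a dyadic sum and \eqref{morrey} give $\int_{B_r(x)}|\nabla\Psi_1|\le Cr^{2+\alpha}$. The harmonic function $\Psi-\Psi_1$ has bounded gradient in $Q_{3/4}$, because $\nabla\Psi\in L^\infty_tL^2_x$.

Fix $i$ and put $b=(u-D_iZ_i\nabla\Psi)\mathbf 1_{Q_{3/4}}$. Then $n_ib\in L^1$, and
$$\int_{\delta(z,w)<r}|b(w)|\,dw\le Cr^{4+\alpha}\qquad\text{for all }z\text{ and }r.$$
Splitting into dyadic shells around $z$ and $z'$, we obtain, for $0\le\beta\le4$ with $\beta\ne\alpha$,
\begin{equation}\label{kernel}
\int\frac{|b(w)|\,dw}{\delta(z,w)^\beta}\le C,\qquad
\int\frac{|b(w)|\,dw}{\delta(z,w)^\beta\,\delta(w,z')^4}\le\frac C{\delta(z,z')^{(\beta-\alpha)_+}} .
\end{equation}

We have $\partial_tn_i-D_i\Delta n_i=-\dv(n_ib)$ in $Q_{3/4}$. The difference between $n_i$ and the heat potential of the right side is an integrable caloric function, and the gradient of the heat kernel is $O(\delta^{-4})$. Thus the following statement holds for $\beta=4$: for every $s<\frac34$,
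\begin{equation}\label{pot}
n_i(z)\le C_s+C_s\int\frac{n_i(w)|b(w)|}{\delta(z,w)^\beta}\,dw\qquad\text{for a.e.\ }z\in Q_s .
\end{equation}
Suppose it holds for some $\beta>0$, and let $s<s'<\frac34$. The part of the integral outside $Q_{s'}$ is bounded for $z\in Q_s$. Inside $Q_{s'}$, insert the case $\beta=4$ for $n_i(w)$ and use \eqref{kernel}. This gives \eqref{pot} with $(\beta-\alpha)_+$ in place of $\beta$. After finitely many steps we reach $\beta=0$, so $n_i$ is bounded in $Q_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{small} holds, then $z_0$ is regular by Corollary \ref{sub} and Lemma \ref{bounded}. Conversely, if $z_0$ is regular, then $\rho$ is bounded in some $Q_r(z_0)$. Hence $\nabla\Psi$ is bounded in $Q_{r/2}(z_0)$, and $W(z_0,s)=O(s)$ as $s\to0$.
\end{proof}

\section{Potentials bounded in BMO}

We use the John-Nirenberg inequality: if $[\Psi]_{{\rm BMO}(B_{2r}(x_0))}\le K$, then the average of $\exp(c|\Psi-(\Psi)_{x_0,r}|/K)$ over $B_r(x_0)$ is at most $C$. In particular, a BMO bound that is uniform in time gives $W\le CK$. We may assume $K\ge1$.

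\begin{lemma}\label{trace}
Suppose that $[\Psi(\cdot,t)]_{{\rm BMO}(B_{r_0}(x_0))}\le K$ for a.e.\ $t\in(t_0-r_0^2,t_0)$, and that $z_0$ is not subcritical. Then \eqref{profile} holds for all small $R$.
\end{lemma}

\begin{proof}
Let $z_0=0$. By Corollary \ref{typeI} and Lemma \ref{onescale},
\begin{equation}\label{twosided}
c_K\le M(R)\le C_K\qquad\text{for all small }R.
\end{equation}
We claim that, for small $R$,
\begin{equation}\label{slice}
\esssup_{-R^2/4<t<0}\int_{B_{R/2}}\big(n+|\nabla\Psi|^2\big)\le C_KR .
\end{equation}
Rescale to $R=1$. The bound on $n$ is \eqref{lin}. Next use the inequality $sy\le h(s)+\lambda e^y$ with $s=n_i$ and $y=c|\widetilde\Psi|/K$. By \eqref{lin} and the John-Nirenberg inequality, $\int_{B_{3/4}}n|\widetilde\Psi|\le C_K$ for a.e.\ $t\in(-\frac14,0)$. Now \eqref{cacc} gives \eqref{slice}, and with it the upper bound in \eqref{profile}.

For the lower bound, rescale again to $R=1$, and let $0<\sigma<\frac14$. By \eqref{twosided} at radius $\sigma$, there is $t'\in(-\sigma^2,0)$ with $\int_{B_\sigma}n(x,t')\,dx\ge c_K\sigma$. Integrate \eqref{mass} from $t'$ to $0$, with a fixed cutoff $\phi\in C_0^\infty(B_{1/2})$ such that $0\le\phi\le1$ and $\phi=1$ on $B_{1/4}$. By \eqref{slice} and \eqref{lin},
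$$C\int_{B_1}n(x,0)\,dx\ge c_K\sigma-C_K\sigma^2-C_KU(1).$$
Fix $\sigma$ so that the second term on the right is at most half the first. In the original variables, the last term is $C_KU(R)$, which tends to zero with $R$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}]
A singular point is not subcritical, by Lemma \ref{bounded}. So (i) follows from Lemma \ref{trace}.

To prove (ii), let $S\subset\Sigma$ be nonempty, with closure in $B\times(t_1,t_2]$. Let $\mathcal B_r(z)$ be the parabolic ball, and let $S_r$ be the parabolic $r$-neighborhood of $S$. Let $\mu=\sum_i|\nabla\sqrt{n_i}|^2dxdt$, restricted to $t<t_2$. Below, $r$ is smaller than a radius that depends on the solution and on $S$, but not on the point.

By Corollary \ref{typeI}, $M(z,r)\le C_K$ for all $z$ near $\overline S$ with time at most $t_2$. Lemma \ref{linear} gives, for $z\in S$,
\begin{equation}\label{upper}
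\mu(\mathcal B_r(z))\le C_Kr,\qquad\int_{Q_r(z)}n^{5/3}\le C_Kr^{5/3}.
\end{equation}
By H\"older's inequality, every measurable $E\subset Q_r(z)$ therefore satisfies
\begin{equation}\label{E}
\int_E|\nabla n|\le2\mu(E)^{1/2}\Big(\int_En\Big)^{1/2}\le C_K\,\mu(E)^{1/2}r^{1/2}|E|^{1/5}.
\end{equation}

We next show that
\begin{equation}\label{lower}
\int_{Q_r(z)}|\nabla n|\ge c_Kr^2\qquad\text{for }z\in S .
\end{equation}
Rescale to $z=0$ and $r=1$. For $\sigma<\frac12$, Poincar\'e's inequality gives
$$\int_{B_\sigma}n\le C\sigma^3\int_{B_{1/2}}n+C\int_{B_{1/2}}|\nabla n| .$$
Integrate over $(-\sigma^2,0)$. Lemma \ref{onescale} gives $M(\sigma)\ge c_K$, so by \eqref{lin},
$$c_K\sigma^3\le C_K\sigma^5+C\int_{Q_1}|\nabla n| .$$
A small fixed $\sigma$ yields \eqref{lower}.

By \eqref{E} and \eqref{lower}, $\mu(Q_r(z))\ge c_Kr$ for $z\in S$. Compare this, at radius $\sigma r$, with \eqref{upper}. It follows that a $2\sigma r$-separated subset of $S\cap\mathcal B_{2r}(z)$ has at most $C_K/\sigma$ points. Hence
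$$|S_{\sigma r}\cap Q_r(z)|\le C_K\sigma^4r^5,$$
and \eqref{E} gives
$$\int_{S_{\sigma r}\cap Q_r(z)}|\nabla n|\le C_K\sigma^{4/5}r^2 .$$
Fix $\sigma=\sigma_K$ so that this is at most half of the lower bound in \eqref{lower}. Applying \eqref{E} to the rest of the cylinder, we obtain
$$\mu\big(Q_r(z)\setminus S_{\sigma r}\big)\ge c_Kr\qquad\text{for }z\in S .$$

Let $\mathcal N(r)$ be the cardinality of a maximal $2r$-separated subset of $S$. The cylinders of radius $r$ at its points are disjoint and lie in $S_r$. The balls of radius $3r$ at its points cover $S_r$. Therefore
$$c_Kr\,\mathcal N(r)\le\mu(S_r\setminus S_{\sigma r})\le\mu(S_r)\le C_Kr\,\mathcal N(r).$$
It follows that $\mu(S_{\sigma r})\le(1-c_K/C_K)\mu(S_r)$. Iterating, $\mu(S_r)=O(r^{\beta_K})$ for some $\beta_K>0$. Hence $\mathcal N(r)=O(r^{\beta_K-1})$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ess}]
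Since $\rho\in L^\infty_tL^{3/2}_x$ and $\nabla\Psi\in L^\infty_tL^2_x$, elliptic estimates give $\nabla\Psi\in L^\infty_tL^3_x(Q_{r_0/2}(z_0))$. By Poincar\'e's inequality, $\Psi$ is bounded in BMO there. By weak continuity, $n(\cdot,t_0)\in L^{3/2}(B_{r_0}(x_0))$. So
$$R^{-1}\int_{B_R(x_0)}n(x,t_0)\,dx\le C\|n(\cdot,t_0)\|_{L^{3/2}(B_R(x_0))}\to0\qquad\text{as }R\to0 .$$
By Theorem \ref{bmo}(i), $z_0$ is not singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
The free energy identity reads
$$\frac d{dt}\int\Big(\frac{|u|^2+|\nabla\Psi|^2}2+\sum_in_i\log n_i\Big)+\int|\nabla u|^2+\sum_iD_i\int\big|2\nabla\sqrt{n_i}+Z_i\sqrt{n_i}\nabla\Psi\big|^2=0 .$$
Moreover,
$$\sum_i\int\big|2\nabla\sqrt{n_i}+Z_i\sqrt{n_i}\nabla\Psi\big|^2=\sum_i\int\big(4|\nabla\sqrt{n_i}|^2+Z_i^2n_i|\nabla\Psi|^2\big)+2\int\rho^2 .$$
So the solution, with $\Psi$ normalized to have mean zero, is a finite energy solution up to time $T$.

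In case (i), every point $(x_0,T)$ is subcritical by Corollary \ref{sub}. In case (ii), $n(\cdot,T)\in L^{3/2}$. This rules out the lower bound in \eqref{profile}, so the same conclusion follows from Lemma \ref{trace}. By compactness, there are $A$ and $\alpha\in(0,1)$ such that
$$\int_{B_r(x)}n(y,t)\,dy\le Ar^{1+\alpha}\qquad\text{for all }x,\ r\le1,\ t<T .$$

For $\Lambda\ge1$, let $v>0$ solve $\Lambda^2v-\Delta v=n(\cdot,t)$ on $\mathbb T^3$. The kernel $e^{-\Lambda|x|}/(4\pi|x|)$ and the last bound give $v\le C_{A,\alpha}\Lambda^{-\alpha}$. Testing the equation with $f^2/v$, we obtain
$$\int nf^2\le C_{A,\alpha}\Lambda^{-\alpha}\int\big(|\nabla f|^2+\Lambda^2f^2\big)\qquad\text{for }f\in H^1(\mathbb T^3).$$
Apply this with $f=n_i$ and $\Lambda$ large to the right side of
$$\frac d{dt}\int n_i^2+2D_i\int|\nabla n_i|^2=-D_iZ_i\int\rho n_i^2 .$$
Gronwall's inequality gives $n_i\in L^\infty_tL^2_x\cap L^2_tH^1_x$ up to time $T$. Hence $\nabla\Psi\in L^\infty_tL^6_x$, $\rho\in L^4_tL^3_x$ and $\rho\nabla\Psi\in L^2_tL^2_x$.

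Testing \eqref{B}$_1$ with $-\Delta u$ and using \eqref{serrin} gives $u\in L^\infty_tH^1_x$. Testing \eqref{B}$_3$ with $-\Delta n_i$ then gives $n_i\in L^\infty_tH^1_x$. The local existence time of strong solutions depends only on these $H^1$-norms, as in \cite{CIL}, and strong solutions are smooth for positive times. So the solution extends smoothly beyond $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} E. Abdo, C. Ghazale, \emph{On a multispecies electrodiffusion model in higher-dimensional porous media}, arXiv:2609.14659.

\bibitem{BFPR} D. Bothe, A. Fischer, M. Pierre, G. Rolland, \emph{Global existence for diffusion-electromigration systems in space dimension three and higher}, arXiv:1311.1652.

\bibitem{BFS} D. Bothe, A. Fischer, J. Saal, \emph{Global well-posedness and stability of electro-kinetic flows}, arXiv:1206.1457.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

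\bibitem{CGV} M. C. Caputo, T. Goudon, A. Vasseur, \emph{Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$, in any space dimension}, arXiv:1709.05694.

\bibitem{CL} H. J. Choe, J. L. Lewis, \emph{On the singular set in the Navier-Stokes equations}, J. Funct. Anal. 175 (2000), 348--369.

\bibitem{CI} P. Constantin, M. Ignatova, \emph{On the Nernst-Planck-Navier-Stokes system}, arXiv:1806.11400.

\bibitem{CIL} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, arXiv:2008.10462.

\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{FMT} K. Fellner, J. Morgan, B. Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, arXiv:1808.01315.

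\bibitem{FS} A. Fischer, J. Saal, \emph{Global weak solutions in three space dimensions for electrokinetic flow processes}, J. Evol. Equ. 17 (2017), 309--333.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GWZ} H. Gong, C. Wang, X. Zhang, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes-Planck-Nernst-Poisson equation}, arXiv preprint, 2019.

\bibitem{Kanel} Ya. I. Kanel', \emph{Solvability in the large of a system of reaction-diffusion equations with the balance condition}, Differential Equations 26 (1990), 331--339.

\bibitem{Lee} F.-N. Lee, \emph{Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions}, arXiv:2106.01569.

\bibitem{Souplet} Ph. Souplet, \emph{Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth}, arXiv:1804.05193.

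\end{thebibliography}

\end{document}
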